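# On the Last Seat: Regression Discontinuity with Many Ranked Pools

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many programs rank the applicants at each site and admit them until the seats run out. We determine how accurately the effect on the last admitted applicant can be learned from $n$ such sites with $m$ applicants each. Sites may differ arbitrarily, and the relation between outcomes and scores need not be continuous. For a fixed admission rate, the rate $n^{-1/2}$ is attainable if and only if $m$ is at least of order $(\log n)^3$. When $\log n\ll m\ll(\log n)^3$, the minimax risk is $n^{-1/2}\exp\{(1+o(1))(\log n)^{3/2}/(3\pi\sigma)\}$, where $\sigma^2=k(m-k)/m$ and $k$ is the number of seats. With fixed pools, the unavoidable error is exponentially small in $m$, and we give its exponent. We also construct confidence intervals that are valid in finite samples, attain these rates, and involve no smoothness constant.

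## Introduction

Places in selective schools, research grants and training slots are commonly allocated by rank. Each site orders its applicants by a score and treats as many as it has room for. The resulting data resemble a regression discontinuity (RD) design with many cutoffs, and are usually analyzed as one (for example, Pop-Eleches and Urquiola, 2013).

Two difficulties arise. First, each cutoff is an empirical quantile of the scores in a pool that may be small. Fort, Ichino, Rettore and Zanella (2022) show that common ways of pooling sites can then fail to identify a meaningful causal effect. Second, inference rests on a smoothness bound that the data cannot supply. At a fixed cutoff, continuity alone permits no informative test (Kamat, 2018; Bertanha and Moreira, 2020), and honest intervals cannot adapt to an unknown smoothness constant (Armstrong and Kolesár, 2018). To our knowledge, it has remained open how much can be learned from many finite pools without such a bound, and how large the pools must be.

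This paper answers both questions. Given her position in the population from which her site draws, an applicant's rank has a known binomial distribution. Suppose we form one bin for each within-site rank and average the outcomes in each bin. The expected bin averages are then extremely smooth in the rank, however irregular the relation between outcomes and scores. The missing counterfactual for the last admitted applicant can therefore be recovered by extrapolating one step from the rejected ranks. The randomness of the cutoff, which causes the first difficulty, removes the second.

We find the cost of this extrapolation. For a fixed admission rate $k/m=p$, and with $\sigma^2=mp(1-p)$, the minimax risk is as follows.

| Pool size | Minimax risk |
|---|---|
| $m\gtrsim(\log n)^3$ | of order $n^{-1/2}$ |
| $\log n\ll m\ll(\log n)^3$ | $n^{-1/2}\exp\{(1+o(1))(\log n)^{3/2}/(3\pi\sigma)\}$ |
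| $m\asymp\log n$ | between $n^{-1/2+c}$ and $n^{-c}$, and equal to the value of a convex program up to a factor $O(\log n)$ |
| $m\le\log_4 n$ | $\binom mk\big/\binom{m+k}{2k}$, up to a power of $m$ |

The rate $n^{-1/2}$ could not be improved even if both potential outcomes were observed. Comparing the last admitted with the first rejected applicant reaches it only when $m\gtrsim n$. Our estimator reaches it when $m\gtrsim(\log n)^3$, and no procedure reaches it with smaller pools. The lower bounds cover all estimators, including nonlinear ones and those that use the numerical scores.

Section 1 describes the design and the estimators. Section 2 explains how the weights are chosen, Section 3 constructs confidence intervals, and Section 4 gives some numbers. Section 5 states the theorems and Section 6 concludes. The Appendix contains the technical lemmas and all proofs.

### Related Literature

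The standard analysis of RD designs relies on continuity (Hahn, Todd and van der Klaauw, 2001), strengthened to differentiability for inference (Calonico, Cattaneo and Titiunik, 2014). Our intervals have the bias-aware form of Armstrong and Kolesár (2018) and Imbens and Wager (2019), with a bias bound supplied by the design. Cattaneo, Keele, Titiunik and Vazquez-Bare (2016) and Bertanha (2020) study multiple cutoffs under continuity or smoothness. Abdulkadiroğlu, Angrist, Narita and Pathak (2022) treat cutoffs set by capacity in a large-market limit. De Chaisemartin and Behaghel (2020) study many finite lists whose order is randomized. Bugni, Canay and Kim (2026) approximate the law of the outcomes nearest to a point under smoothness conditions.

The closest work is Eckles, Ignatiadis, Wager and Wu (2025). Building on Lee (2008), they replace continuity by a known model of exogenous noise in the running variable, and balance a latent variable by weighting. They include binomial noise as an example and note that it yields only partial identification. Our bias identity (2) is a version of their Proposition 1. In our setting the binomial law follows from the ranking itself, so no measurement model is needed, and the observations within a site are dependent. Our contributions are the minimax rates, the threshold $(\log n)^3$, the constant $1/(3\pi)$, and the size of the identification gap.

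The proofs draw on several known ideas. The weights are modeled on the Szegő–Kolmogorov prediction filter (Grenander and Szegő, 1958). The duality between linear estimators and two-point bounds goes back to Donoho and Liu (1991). Polyanskiy, Suresh and Wu (2017) and Polyanskiy and Wu (2019) combine such duality with complex analysis, and lower bounds for polynomials on short arcs appear in Borwein and Erdélyi (1997). We match moments as in Lepski, Nemirovski and Spokoiny (1999), and use Ramsey's theorem to pass from values to orderings as in Moran, Snir and Manber (1985).

## 1 Ranked Assignment and Rank Bins

There are $n\ge2$ sites, each with $m$ applicants and $k$ seats, where $1\le k<m$. Applicant $i$ at site $s$ has a score $x_{si}$ and potential outcomes $y_{si}(0)$ and $y_{si}(1)$. Lower scores have priority, and ties are broken by an independent lottery. Ranks $1,\dots,k$ are treated. We observe the scores, the ranks and the realized outcomes. The subscript $s[j]$ denotes the applicant of rank $j$ at site $s$.

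Each site has an unobserved type, and its applicants are a random sample given that type. The joint law of scores and potential outcomes may depend on the type in any way. Scores may be discrete or bunched, and regression functions may jump anywhere. Applicants may respond to the cutoff they expect, but not to the realized scores of their rivals.

The parameter of interest is
$$\tau=\mathbb E\big[y_{s[k]}(1)-y_{s[k]}(0)\big].$$
With scores held fixed, this is the expected difference in a site's total outcome between having $k$ seats and having $k-1$. The difficulty of estimating it is governed by
$$\sigma^2=\frac{k(m-k)}{m},$$
which is approximately the variance of the rank of an applicant at population quantile $k/m$.

### 1.1 Weighted Bin Averages

Let $\bar y_j=n^{-1}\sum_s y_{s[j]}$ be the average realized outcome at rank $j$. A *filter* is a real vector $a=(a_k,\dots,a_m)$ with $a_k=1$. It defines the estimator
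$$\widehat\tau(a)=\sum_{j=k}^m a_j\bar y_j .\tag{1}$$
The first term is the treated outcome at the margin. The remaining terms subtract a prediction of the untreated outcome.

Let $u_{si}$ be the applicant's quantile in the population of her site, and put
$$b_j(u)=m\binom{m-1}{j-1}u^{j-1}(1-u)^{m-j},\qquad g_a(u)=\sum_{j=k}^m a_jb_j(u).$$
Lemma SA-1 shows that
$$\mathbb E[\widehat\tau(a)]-\tau=\mathbb E\big[y_{s1}(0)\,g_a(u_{s1})\big].\tag{2}$$
For outcomes in $[-1,1]$, the worst-case bias is therefore $\|g_a\|_1=\int_0^1|g_a|$. It can be computed from $a$, $k$ and $m$ alone.

### 1.2 Comparing Adjacent Ranks

The simplest within-site estimator is $\bar y_k-\bar y_{k+1}$. The function $b_k-b_{k+1}$ is the derivative of $u\mapsto\mathbb P[\mathrm{Bin}(m,u)=k]$. The worst-case bias is thus $2\,\mathbb P[\mathrm{Bin}(m,k/m)=k]$, which is asymptotic to $\sqrt{2/\pi}/\sigma$.

Using a few more ranks does not change the picture. A filter that uses only the first $d$ rejected ranks has worst-case bias of order at least $\sigma^{-d}$ (Lemma SA-4), so it needs pools of size $n^{1/d}$ to reach the rate $n^{-1/2}$. To do better, the number of ranks must grow with $n$.

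## 2 Choosing the Weights

We choose $a$ to solve the convex program
$$V=\min_a\Big\{\|g_a\|_1+\frac{\|a\|_1}{\sqrt n}\Big\}.\tag{3}$$
The two terms bound the bias and the standard deviation. The program involves no outcomes and no tuning constants.

A heuristic calculation explains its value. Let $A(z)=\sum_j a_jz^{j-k}$. The binomial law of the rank damps frequency $\theta$ by about $e^{-\sigma^2\theta^2/2}$. To make the bias no larger than the noise, $\log|A(e^{\mathrm i\theta})|$ must lie below its typical level by $\frac12(\log n-\sigma^2\theta^2)_+$. But $A(0)=1$, so by Jensen's formula $\log|A|$ has nonnegative mean on the unit circle. Its typical level must therefore be at least
$$\Lambda=\frac1{2\pi}\int\tfrac12(\log n-\sigma^2\theta^2)_+\,d\theta=\frac{(\log n)^{3/2}}{3\pi\sigma}.\tag{4}$$
This suggests that extrapolation inflates the standard error by $e^{\Lambda}$. Theorem 2 makes this precise and shows that no estimator avoids the cost.

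## 3 Confidence Intervals

For bounded outcomes and any filter, the interval
$$\widehat I(a)=\Big[\widehat\tau(a)\pm\Big(\|g_a\|_1+\|a\|_1\sqrt{2\log(2/\alpha)/n}\Big)\Big]\tag{5}$$
covers $\tau$ with probability at least $1-\alpha$, for every $n$, $m$ and $k$.

Above the threshold $(\log n)^3$, conventional inference is also available. The estimator is the mean of the site-level contrasts $Z_s=\sum_ja_jy_{s[j]}$. A suitable filter makes its bias $O(1/n)$ while keeping $\|a\|_1$ bounded. The usual $t$-statistic for the $Z_s$ is then asymptotically standard normal. This remains true when outcomes are unbounded and sites differ in size, with each site using its own filter.

## 4 A Numerical Illustration

The table reports worst-case biases for outcomes in $[-1,1]$ when half of the applicants are admitted. The last column gives the bounds of Theorem 3 on the smallest bias of any filter.

| $m$ | Adjacent ranks | Least biased filter |
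|---|---|---|
| 10 | 0.49 | between 0.041 and 0.21 |
| 20 | 0.35 | between 0.0030 and 0.022 |
| 40 | 0.25 | between 0.000016 and 0.00016 |

With forty applicants per site, the effect is identified almost exactly, while the adjacent comparison can still be badly biased. The least biased filter may have large weights, and (3) balances them against the bias for the available number of sites.

## 5 Theoretical Results

**Assumption 1.** Sites are i.i.d. Given the type $\omega_s$, the vectors $(x_{si},y_{si}(0),y_{si}(1))$, $i=1,\dots,m$, are i.i.d. Potential outcomes lie in $[-1,1]$.

Let $R=\inf_{\widehat\tau}\sup\mathbb E|\widehat\tau-\tau|$. The infimum is over all estimators, and the supremum is over all laws satisfying Assumption 1. Alongside (3), define
$$W=\min_a\Big\{\frac{\|g_a\|_1}{m}+\frac{\|a\|_2}{\sqrt n}\Big\}.$$

**Theorem 1 (Reduction to Filters).** *For all $n$, $m$ and $k$,*
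$$W/32\le R\le V\le mW .$$

The factor $1/m$ in $W$ multiplies only the bias term. This is what allows the next result to locate the threshold without a logarithmic loss. It uses one mild condition on the design.

**Assumption 2.** For a fixed $\beta\in(0,1)$, $\sigma^2\ge\beta m^\beta$.

This covers all admission rates bounded away from zero and one, and also selective programs with, say, $k\approx\sqrt m$.

**Theorem 2 (Minimax Risk).** *Let Assumption 2 hold, let $\varepsilon\in(0,1)$, and let $\Lambda$ be as in (4). There are positive constants $K,C,c$, depending only on $\varepsilon$ and $\beta$, such that:*

*(i) If $\sigma^2\ge K\log n$, then*
$$c\,n^{-1/2}e^{(1-\varepsilon)\Lambda}\le W/32\le R\le V\le C\,n^{-1/2}e^{(1+\varepsilon)\Lambda}.$$

*(ii) If $\sigma^2<K\log n$, then*
$$c\,n^{-1/2+c}\le W/32\le R\le V\le Ce^{-c\sigma^2}.$$

*Consequently, as $n\to\infty$, $R=O(n^{-1/2})$ if and only if $(\log n)^3=O(\sigma^2)$, and $R=n^{-1/2+o(1)}$ if and only if $\log n=o(\sigma^2)$.*

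For small pools, the binding constraint is identification. Let
$$\Delta=\min_a\|g_a\|_1,\qquad q=\binom mk\Big/\binom{m+k}{2k}.$$

**Theorem 3 (Small Pools).** *For all $m$ and $k$,*
$$\frac q2\le\Delta\le\frac{m+k}{2\sqrt{2k-1}}\;q .$$
*Moreover, $R\ge\Delta/(32m)$ for every $n$, and $R\le(2m+1)\Delta$ whenever $n\ge4^m$.*

If $m\to\infty$ and $k/m\to p\in(0,1)$, Stirling's formula gives
$$-m^{-1}\log q\to(1+p)\log(1+p)-p\log(4p)>0 .$$
Together, Theorems 2 and 3 show that under Assumption 2, uniformly consistent estimation as $n\to\infty$ is possible exactly when $m\to\infty$, however slowly.

**Theorem 4 (Inference).**

*(i) Under Assumption 1, the interval (5) has coverage at least $1-\alpha$. With the filter from (3), its length is at most $2\sqrt{2\log(2/\alpha)}\,V$. Every interval with coverage at least $1-\alpha$ under all laws satisfying Assumption 1 has worst-case expected length at least $(1-4\alpha)W/8$.*

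*(ii) Drop the bound on outcomes from Assumption 1, and let $(m_s,k_s)$ be an observed part of the site's type. Suppose that, for constants $c,C>0$ not depending on $n$, almost surely:*

- *$\sigma_s^2\ge c\{\log(nm_s)\}^3$;*
- *given $(m_s,k_s)$, the fourth moments of $y_{s1}(0)$, of $y_{s[k_s]}(1)$, and of $y_{s[j]}(0)$ for $k_s\le j\le k_s+\sigma_s^2/2$, are at most $C$.*

*Form $Z_s$ with the filter of Lemma SA-2 for $\eta=1/20$ and $L=4\log(nm_s)$, and suppose $\mathbb V[Z_s]\ge c$. Let $\widehat\tau$ and $\widehat\Omega$ be the sample mean and variance of the $Z_s$. Then $(\widehat\tau-\tau)/(\widehat\Omega/n)^{1/2}$ converges in distribution to $\mathsf N(0,1)$.*

Theorem 2 bounds both $V$ and $W$, so its rates also describe the length of the shortest honest interval for any $\alpha<1/4$.

## 6 Conclusion

When seats are filled by rank at many sites, sampling variation in the competition can take the place of smoothness assumptions. For a fixed admission rate, pools of size of order $(\log n)^3$ are necessary and sufficient for learning the value of the last seat at the parametric rate.

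Some limits should be noted. For $m\asymp\log n$ we determine the risk up to a logarithmic factor through (3), but we do not give its exponent in closed form. The constants in our explicit filter are large, so in applications the weights should be computed from (3). Finally, conditional independence of applicants excludes peer effects and responses to the realized scores of rivals.

---

# Appendix

## SA-1 Notation and Classical Facts

Norms of functions are taken on $[0,1]$ with Lebesgue measure, and $\mathrm i=\sqrt{-1}$. Note that $1/2\le\sigma^2\le\min\{k,m-k\}$.

We use three classical facts about polynomials (see Borwein and Erdélyi, 1995). In the first two, $Q$ has degree at most $d$ and $|Q|\le1$ on $[-1,1]$.

- **(F1)** $|Q'(0)|\le d$.
- **(F2)** $|Q(\mathrm it)|\le(t+\sqrt{1+t^2})^d$ for $t\ge0$.
- **(F3)** For distinct nonnegative exponents, the $L_2[0,1]$ distance from $u^\gamma$ to the span of the $u^{\gamma_j}$ is $(2\gamma+1)^{-1/2}\prod_j|\gamma-\gamma_j|/(\gamma+\gamma_j+1)$.

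The function $b_j$ is the density of the $j$th order statistic of $m$ independent uniform variables. By the beta integral,
$$M_j(\zeta):=\int_0^1u^\zeta b_j(u)\,du=\prod_{l=j}^m(1+\zeta/l)^{-1},\qquad\operatorname{Re}\zeta>-j .$$
Hence, for $\operatorname{Re}\zeta>-k$,
$$G(\zeta):=\int_0^1u^\zeta g_a(u)\,du=M_k(\zeta)P(\zeta),\qquad P(\zeta):=\sum_{j=k}^ma_j\prod_{l=k}^{j-1}(1+\zeta/l).\tag{SA-1}$$
Here $P$ is a polynomial with $P(-k)=1$.

Put $S_1=\sum_{l=k}^ml^{-1}$ and $S_2=\sum_{l=k}^ml^{-2}$. Comparison with an integral, and the inequality $|1+w|^2\le\exp(2\operatorname{Re}w+|w|^2)$, give
$$S_2\le\frac{1+\sigma^2}{k^2},\qquad|M_k(\zeta)|^{-1}\le\exp\big(S_1\operatorname{Re}\zeta+S_2|\zeta|^2/2\big).\tag{SA-2}$$

## SA-2 Technical Lemmas

The first lemma supplies the bias formula.

**Lemma SA-1 (Bias).** *There are uniform variables $u_{si}$ such that (2) holds for every filter. Outcomes need only be integrable.*

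The next lemma constructs a filter with very small bias. It controls the $\ell_1$ norm of the weights because the ranked outcomes within a site are dependent.

**Lemma SA-2 (A Good Filter).** *Let $0<\eta\le1/20$ and $1\le L\le\eta^6\sigma^2$, and put $\lambda=L^{3/2}/(3\pi\sigma)$. There is a filter with*
$$\|a\|_1\le11(1+\lambda\eta^{-4})e^\lambda,\qquad\|g_a\|_\infty\le18\,m\,e^{\lambda-(1-9\eta)L/2},$$
*and with $|a_j|\le9e^{\lambda-L/2}$ whenever $j-k>\eta\sigma^2/2$.*

The following two lemmas show that small bias requires large weights and many ranks.

**Lemma SA-3 (Small Bias Forces Large Weights).** *Let $0<\eta\le1/20$, $1/\sigma\le\theta_0\le\eta^3$ and $L\ge\sigma^2\theta_0^2$. If a filter satisfies $\|g_a\|_1\le e^{-L/2}/\sqrt m$, then*
$$\|a\|_2\ge\frac{\sqrt\eta}{2}\exp\Big\{(1-7\eta)\frac{L\theta_0}{3\pi}\Big\}.$$

**Lemma SA-4 (Short Filters).** *If $a_j=0$ for $j>k+d$, then $\|g_a\|_1\ge e^{-1/2}\big(2\sqrt{2+\sigma^2}\big)^{-d}$.*

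The last lemma extends these obstructions from filters to all procedures.

**Lemma SA-5 (Indistinguishable Laws).** *For every $\varepsilon>0$ there are numbers $\tau_+$ and $\tau_-$, with $|\tau_+-\tau_-|\ge W/4-\varepsilon$, that have the following property. For every $[0,1]$-valued function $\psi$ of the data, there are laws $\mathbb P_\pm$ satisfying Assumption 1, with parameter values $\tau_\pm$, such that $|\mathbb E_+\psi-\mathbb E_-\psi|\le1/2+\varepsilon$.*

**Remark (Smoothness).** In the laws constructed for Lemma SA-5, scores have densities. Within each site, the regression functions are constant on each of finitely many separated intervals that form the support. Our lower bounds therefore persist if these functions are assumed infinitely differentiable, as long as no bound is placed on their derivatives.

## SA-3 Proofs

### SA-3.1 Proof of Lemma SA-1

Drop the index $s$. Let $F$ be the conditional distribution function of the score given $\omega$, and let $v_i$ be the uniform lottery numbers. Set $u_i=F(x_i-)+v_i\{F(x_i)-F(x_i-)\}$.

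Given $\omega$, the $u_i$ are i.i.d. uniform, and almost surely they order the applicants as the ranks do. In particular, $(u_2,\dots,u_m)$ is independent of $(\omega,u_1,y_1(0))$. Given the latter, applicant 1 has rank $j$ with probability $b_j(u_1)/m$.

By exchangeability, $\mathbb E[y_{[j]}(0)]=\mathbb E[y_1(0)b_j(u_1)]$. Since $\mathbb E[\widehat\tau(a)]-\tau=\sum_{j=k}^ma_j\mathbb E[y_{[j]}(0)]$, identity (2) follows. ∎

### SA-3.2 Proof of Lemma SA-2

Put $\theta_0=\sqrt L/\sigma\le\eta^3$ and $\rho=1-\eta^2\theta_0$. Let $\varphi(t)=\frac12(L-\sigma^2t^2)_+$ on $[-\pi,\pi]$, extended periodically. On this interval $\varphi$ vanishes for $|t|>\theta_0$. It is bounded by $L/2$, has Lipschitz constant $L/\theta_0$, and has mean $\lambda$.

Define
$$H(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{\mathrm it}+z}{e^{\mathrm it}-z}\varphi(t)\,dt,\qquad A(z)=(1-z)^2e^{\lambda-H(\rho z)}=\sum_{j\ge k}a_jz^{j-k}.$$
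The real part of $H$ is the Poisson integral of $\varphi$, so it is nonnegative on the unit disc. Also $H(0)=\lambda$, so $a_k=1$. The coefficients are real because $\varphi$ is even. Our filter is $(a_k,\dots,a_m)$. Set $a_j=0$ for $j<k$.

**Step 1: Individual weights.** The Taylor coefficients of $e^{\lambda-H}$ have modulus at most $e^\lambda$. Hence
$$|a_j|\le(1+1/\rho)^2e^\lambda\rho^{j-k}\le9e^\lambda\rho^{j-k}.$$
If $j-k>\eta\sigma^2/2$, then $\rho^{j-k}\le\exp\{-\eta^3L/(2\theta_0)\}\le e^{-L/2}$. This proves the last claim.

**Step 2: The sum of the weights.** Let $|z|=1$ and $|t|\le\theta_0$. Since $|e^{\mathrm it}-\rho z|\ge1-\rho=\eta^2\theta_0$,
$$|1-z|\le\theta_0+|e^{\mathrm it}-\rho z|+(1-\rho)\le2\eta^{-2}|e^{\mathrm it}-\rho z|.$$
Differentiating under the integral sign gives
$$|1-z|^2|H'(\rho z)|\le\frac1{2\pi}\int\frac{2|1-z|^2}{|e^{\mathrm it}-\rho z|^2}\varphi(t)\,dt\le8\lambda\eta^{-4}.$$
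Thus $|A'|\le e^\lambda(4+8\lambda\eta^{-4})$ on the unit circle. By the Cauchy–Schwarz inequality and Parseval's identity,
$$\sum_{j>k}|a_j|\le\frac{\pi}{\sqrt6}\max_{|z|=1}|A'(z)|.$$
The bound on $\|a\|_1$ follows.

**Step 3: The modulus of $A$.** The Poisson kernel at radius $\rho$ is at most $\pi^2(1-\rho)/t^2$ for $|t|\le\pi$. Its normalized mass on $\{|t|>\eta\theta_0\}$ is therefore at most $\pi\eta$. Using the Lipschitz bound for $|t|\le\eta\theta_0$, and $0\le\varphi\le L/2$ elsewhere, we obtain
$$\operatorname{Re}H(\rho e^{\mathrm i\theta})\ge\varphi(\theta)-\eta L-\pi\eta L/2 .$$
Hence
$$|A(e^{\mathrm i\theta})|\le4\exp\{\lambda-\varphi(\theta)+3\eta L\}.\tag{SA-3}$$

**Step 4: Quantiles near the cutoff.** Let $B\sim\mathrm{Bin}(m-1,u)$, so that $g_a(u)=m\,\mathbb E[a_{B+1}]$. Suppose $|mu-k|\le\eta\sigma^2$. The map $w\mapsto w(1-w/m)$ is 1-Lipschitz on $[0,m]$ and equals $\sigma^2$ at $w=k$. Since $\eta\sigma^2\ge2$,
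$$(1-2\eta)\sigma^2\le\mathbb V[B]\le2\sigma^2.\tag{SA-4}$$
For $|\theta|\le\pi$ we have $4\sin^2(\theta/2)\ge(1-\eta)\min\{\theta^2,\theta_0^2\}$, and $\sigma^2\min\{\theta^2,\theta_0^2\}/2=L/2-\varphi(\theta)$. Therefore
$$|\mathbb Ee^{\mathrm i\theta B}|\le e^{-2\mathbb V[B]\sin^2(\theta/2)}\le e^{-(1-3\eta)(L/2-\varphi(\theta))}\le e^{\varphi(\theta)-(1-3\eta)L/2}.$$
Fourier inversion and (SA-3) now give
$$|\mathbb E[a_{B+1}]|\le\frac1{2\pi}\int_{-\pi}^\pi|A(e^{\mathrm i\theta})|\,|\mathbb Ee^{-\mathrm i\theta B}|\,d\theta\le4e^{\lambda-(1-9\eta)L/2}.$$

**Step 5: Quantiles far from the cutoff.** Suppose $|mu-k|>\eta\sigma^2$, and consider the event $E=\{0\le B+1-k\le\eta\sigma^2/2\}$. If $mu<k-\eta\sigma^2$, bound its probability by $\mathbb P[B\ge k-1]$. If $mu>k+\eta\sigma^2$, bound it by $\mathbb P[B\le k-1+\eta\sigma^2/2]$.

By monotonicity in $u$, it suffices to evaluate these two bounds at $mu=k-\eta\sigma^2$ and $mu=k+\eta\sigma^2$, respectively. Each then requires a one-sided deviation of at least $\eta\sigma^2/2$ from the mean, and (SA-4) applies. Bernstein's inequality yields
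$$\mathbb P[E]\le e^{-\eta^2\sigma^2/18}\le e^{-L/2}.$$
By Step 1, $|a_{B+1}|\le9e^\lambda$ on $E$, and $|a_{B+1}|\le9e^{\lambda-L/2}$ outside $E$. Thus $|\mathbb E[a_{B+1}]|\le18e^{\lambda-L/2}$. Together with Step 4, this bounds $\|g_a\|_\infty$. ∎

### SA-3.3 Proof of Lemma SA-3

Let $N=\|a\|_2\ge1$ and $F(z)=P(k(z-1))$, with $P$ as in (SA-1). Then $F(0)=1$. The hypotheses imply $L\ge1$ and $1/k\le1/\sigma^2\le\theta_0^2$.

**Step 1: A bound inside the disc.** Let $|z|^2<1-1/k$. Put $\zeta=k(z-1)$ and $\gamma=k(1-|z|^2)\in(1,k]$. For $l\ge k$,
$$|1+\zeta/l|^2\le1+\frac{2\operatorname{Re}\zeta+|\zeta|^2/k}{l}=1-\frac\gamma l .$$
The nonnegative numbers $p_j=\prod_{l=k}^{j-1}(1-\gamma/l)$ satisfy $(j-1)p_j-jp_{j+1}=(\gamma-1)p_j$. Summing gives $\sum_{j\ge k}p_j\le k/(\gamma-1)$. By the Cauchy–Schwarz inequality,
$$|F(z)|\le N\,(1-1/k-|z|^2)^{-1/2}.$$

Now define
$$z(w)=(1-1/k)\{\eta+(1-\eta)w\},\qquad f(w)=(1-w)F(z(w)).$$
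For $|w|=1$ we have $|\eta+(1-\eta)w|^2=1-\eta(1-\eta)|1-w|^2$. Hence $1-1/k-|z(w)|^2\ge\eta|1-w|^2/4$, and
$$|f(w)|\le2N/\sqrt\eta\qquad\text{for }|w|=1.\tag{SA-5}$$

**Step 2: A bound on a short arc.** Let $|\theta|\le\theta_0$, and write
$$\zeta=k(z(e^{\mathrm i\theta})-1)=-1+(k-1)(1-\eta)(e^{\mathrm i\theta}-1)=-\zeta_1+\mathrm i\zeta_2 .$$
Then $0<\zeta_1\le\frac32k\theta_0^2$ and $|\zeta_2|\le k|\theta|$. In particular, $\zeta_1/\eta\le k/2$.

For $j\ge k$ we have $M_j(-\zeta_1/\eta)\le M_k(-\zeta_1/\eta)$. Hölder's inequality therefore gives
$$|G(\zeta)|\le\|g_a\|_1^{1-\eta}\Big(\int_0^1u^{-\zeta_1/\eta}|g_a(u)|\,du\Big)^\eta\le\|g_a\|_1^{1-\eta}\,(\sqrt m\,N)^\eta\,M_k(-\zeta_1/\eta)^\eta .$$
By hypothesis, the product of the first two factors on the right is at most $Ne^{-(1-\eta)L/2}$. Since $-\log(1-t)\le t+t^2$ on $[0,1/2]$, the third is at most $\exp(S_1\zeta_1+S_2\zeta_1^2/\eta)$.

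Divide by $M_k(\zeta)$ and use (SA-2). The terms in $S_1$ cancel, leaving
$$|F(z(e^{\mathrm i\theta}))|\le N\exp\Big\{-\frac{(1-\eta)L}2+\frac{2S_2\zeta_1^2}{\eta}+\frac{S_2\zeta_2^2}2\Big\}.$$
Here $S_2\zeta_1^2\le\frac92\theta_0^2L$ and $S_2\zeta_2^2\le(1+\sigma^2)\theta^2\le\theta_0^2+L\theta^2/\theta_0^2$. As $\theta_0\le\eta^3$, we conclude that
$$|f(e^{\mathrm i\theta})|\le2N\exp\Big\{-\frac L2\Big(1-\frac{\theta^2}{\theta_0^2}\Big)+\frac{3\eta L}2\Big\},\qquad|\theta|\le\theta_0.\tag{SA-6}$$

**Step 3: Subharmonicity.** At $w_0=-\eta/(1-\eta)$ we have $z(w_0)=0$, so $f(w_0)\ge1$. The Poisson kernel at $w_0$ is at least $(1-|w_0|)/(1+|w_0|)=1-2\eta$.

The function $\Psi(w)=\log(2N/\sqrt\eta)-\log|f(w)|$ is superharmonic. By (SA-5), it is nonnegative on the unit circle. Using (SA-6),
$$\log\frac{2N}{\sqrt\eta}\ge\Psi(w_0)\ge\frac{1-2\eta}{2\pi}\int_{-\theta_0}^{\theta_0}\Psi(e^{\mathrm i\theta})\,d\theta\ge(1-2\eta)\Big(1-\frac{9\eta}2\Big)\frac{L\theta_0}{3\pi}.$$
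The last expression is at least $(1-7\eta)L\theta_0/(3\pi)$. ∎

### SA-3.4 Proof of Lemma SA-4

The polynomial $Q(t)=P(\mathrm itk/\sqrt{1+\sigma^2})$ has degree at most $d$. By (SA-1) and (SA-2), $|Q|\le e^{1/2}\|g_a\|_1$ on $[-1,1]$. Since $Q(\mathrm i\sqrt{1+\sigma^2})=P(-k)=1$, the claim follows from (F2). ∎

### SA-3.5 Proof of Lemma SA-5

Write $a'=(a_{k+1},\dots,a_m)$, and let
$$\delta_1=\frac1{2\sqrt n},\qquad\delta_2=\min_a\Big\{\frac{\|g_a\|_1}m+\frac{\|a'\|_2}{2\sqrt n}\Big\}.$$
Since $\|a\|_2\le1+\|a'\|_2$, we have $\max\{\delta_1,\delta_2\}\ge W/4$. It suffices to give one construction for each separation.

Both use the following observation. If two laws for one site have $\chi^2$ divergence at most $1/(2n)$, their $n$-fold products have Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality, their total variation distance is then at most $1/2$.

**Step 1: Separation $\delta_1$.** Let the type be a sign with mean $\pm\mu$, where $\mu=1/(4\sqrt n)$. Let $y(1)$ equal the type, let $y(0)=0$, and let the scores be uniform and independent of the type. Then $\tau_\pm=\pm\mu$, and the $\chi^2$ divergence is $4\mu^2/(1-\mu^2)\le1/(2n)$.

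The remaining steps treat $\delta_2$.

**Step 2: Duality.** The vectors $r=(\int hb_j)_{j=k}^m$, for measurable $h$ with $|h|\le1$, form a compact convex set $\mathcal C$. Write $r'=(r_{k+1},\dots,r_m)$ and $\kappa=m/(2\sqrt n)$. By the minimax theorem,
$$\max\{r_k:r\in\mathcal C,\ \|r'\|_2\le\kappa\}=\max_{r\in\mathcal C}\inf_a\Big\{\sum_{j=k}^ma_jr_j+\kappa\|a'\|_2\Big\}=\inf_a\big\{\|g_a\|_1+\kappa\|a'\|_2\big\}=m\delta_2 .$$
Fix a function $h$ attaining the maximum, and let $r$ be its vector.

**Step 3: Removing the information in products of outcomes.** By (F1) and the Hahn–Banach and Riesz theorems, there is a signed measure $\nu$ on $[-1,1]$, with total variation $\|\nu\|\le m$, such that $\int Q\,d\nu=Q'(0)$ for all polynomials $Q$ of degree at most $m$. In particular, $\nu$ has total mass zero. Thus
$$\pi_\pm=\frac{|\nu|\pm\nu}{2m}+\Big(1-\frac{\|\nu\|}{2m}\Big)\,\mathrm{Dirac}_0$$
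are probability measures. Each has mass at least $1/2$ at zero, and $\pi_+-\pi_-=\nu/m$.

Consider an ideal site. It draws $t\sim\pi_\pm$ and ranks its applicants by i.i.d. uniform variables $u_i$. Set $y_i(1)=0$. Given $t$ and the $u_i$, let the $y_i(0)$ be independent signs with means $t\,h(u_i)$. The two values of $\tau$ are $-r_k\int t\,d\pi_\pm$, and they differ by $r_k/m=\delta_2$.

Given $t$, the untreated outcomes $y=(y_{k+1},\dots,y_m)$, listed by rank, have probability
$$p_t(y)=2^{-(m-k)}\,\mathbb E\prod_{j>k}\{1+t\,y_jh(u_{[j]})\}.$$
This is a polynomial in $t$ of degree at most $m$. The mixtures $p_\pm=\int p_t\,d\pi_\pm$ therefore satisfy
$$p_+(y)-p_-(y)=\frac{2^{-(m-k)}}m\sum_{j>k}y_jr_j,\qquad p_-(y)\ge\tfrac12\,2^{-(m-k)}.$$
Their $\chi^2$ divergence is at most $2\|r'\|_2^2/m^2\le1/(2n)$. So the two laws of the ranked outcomes of $n$ ideal sites are within total variation distance $1/2$.

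**Step 4: Removing the information in the scores.** Let $J\ge nm$ be a large integer, and let $z_1<\dots<z_{J^2}$ be positive integers to be chosen. Add an independent uniform variable $v_s$ to the type of each ideal site. Give its applicants the scores
$$x_{si}=z_{(\lceil Jv_s\rceil-1)J+\lceil Ju_{si}\rceil}+\xi_{si},$$
where the $\xi_{si}$ are independent and uniform on $[0,1/2]$. Assign treatment by these scores. This defines laws $\mathbb P_\pm$ satisfying Assumption 1. Their parameter values $\tau_\pm$ depend on $J$ but not on the choice of the integers $z_l$.

Let $E$ be the event that the $\lceil Jv_s\rceil$ are distinct and that, within each site, the $\lceil Ju_{si}\rceil$ are distinct. Then $\mathbb P_\pm[E^c]\le(n^2+nm^2)/J$. On $E$ the actual and ideal rankings agree. Hence $|\tau_+-\tau_-|\ge\delta_2-4(n^2+nm^2)/J$.

Let $O$ be the lexicographic ordering of the $nm$ pairs $(v_s,u_{si})$. Let $Y$ be the array of outcomes under the ideal ranking, indexed by $(s,i)$. By exchangeability, $O$ is independent of the ranked ideal outcomes, and it has the same law under both hypotheses. The array $Y$ is a function of $O$ and those outcomes. By Step 3, the two laws of $(O,Y)$ are within total variation distance $1/2$.

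Now fix $\psi$. Take a set $\mathcal Z$ of $nm$ positive integers, an ordering $o$, and an array $y\in\{-1,0,1\}^{nm}$. Let $\bar\psi(\mathcal Z,o,y)$ be the average of $\psi$ over the $\xi_{si}$ when the integer parts of the scores are the elements of $\mathcal Z$ arranged according to $o$, and the outcomes are $y$.

Color each set $\mathcal Z$ by the function $(o,y)\mapsto\lfloor J\bar\psi(\mathcal Z,o,y)\rfloor/J$. There are finitely many colors. By Ramsey's theorem, there are $J^2$ integers all of whose $nm$-element subsets have the same color $\psi^*$. Take these integers as the $z_l$.

On $E$, the integer parts of the scores are distinct, their ordering is $O$, and the observed outcomes are $Y$. Neither $E$, nor the integer parts, nor $Y$ depends on the $\xi_{si}$. Therefore
$$|\mathbb E_\pm\psi-\mathbb E_\pm\psi^*(O,Y)|\le(1+n^2+nm^2)/J .$$
Since $|\mathbb E_+\psi^*(O,Y)-\mathbb E_-\psi^*(O,Y)|\le1/2$, the lemma follows by taking $J$ large. The choice of $J$ does not depend on $\psi$. ∎

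### SA-3.6 Proof of Theorem 1

By Lemma SA-1, the bias of $\widehat\tau(a)$ is at most $\|g_a\|_1$. The estimator is an average of $n$ independent variables bounded by $\|a\|_1$. Hence $R\le V$. The inequality $V\le mW$ follows from $\|a\|_1\le m\|a\|_2$.

For the lower bound, take $\tau_\pm$ from Lemma SA-5. Given an estimator, let $\psi$ indicate that it is closer to $\tau_+$ than to $\tau_-$. The two error probabilities of this test sum to at least $1/2-\varepsilon$. Under one of the two laws, the estimator therefore errs by at least $|\tau_+-\tau_-|/2$ with probability at least $1/4-\varepsilon/2$. Letting $\varepsilon\to0$ gives $R\ge W/32$. ∎

### SA-3.7 Proof of Theorem 2

Choose $\eta\le1/20$ so small that
$$(1+\eta)^2(1-9\eta)^{-3/2}\le1+\varepsilon,\qquad(1-7\eta)(1-2\eta)^{3/2}\ge1-\varepsilon .$$
We take $K\ge\eta^{-6}$ sufficiently large. Constants depend only on $\varepsilon$ and $\beta$. Assumption 2 gives $m\le(\sigma^2/\beta)^{1/\beta}$.

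**Step 1: Upper bound in (i).** Let $L=\log(nm^2)/(1-9\eta)$. For large $K$, the condition $\sigma^2\ge K\log n$ implies $1\le L\le\eta^6\sigma^2$. Lemma SA-2 gives
$$V\le n^{-1/2}e^\lambda\{18+11(1+\lambda\eta^{-4})\}\le Cn^{-1/2}e^{(1+\eta)\lambda}.$$
Moreover,
$$\{\log(nm^2)\}^{3/2}\le(1+\eta)(\log n)^{3/2}+C(\log m)^{3/2},\qquad(\log m)^{3/2}\le C\sigma .$$
Hence $(1+\eta)\lambda\le(1+\varepsilon)\Lambda+C$.

**Step 2: Upper bound in (ii).** Let $L=\sigma^2/K<\log n$. If $L<1$, use the bound $V\le2$, obtained from the filter $(1,0,\dots,0)$. Otherwise Lemma SA-2 applies, with $\lambda\le L/100$. Since $n^{-1/2}\le e^{-L/2}$, it gives $V\le Cme^{-L/4}\le Ce^{-c\sigma^2}$.

**Step 3: Easy cases of the lower bounds.** We always have $W\ge n^{-1/2}$. This proves both lower bounds for $n$ below any fixed $n_0$, because $\Lambda$ is then bounded. It also proves the lower bound in (i) when $\sigma^2\ge(\log n)^3$.

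We may thus assume that $n$ is large and $\sigma^2\le(\log n)^3$, so that $\log m\le C\log\log n$. If $\sigma<\eta^{-3}$, we are in case (ii) and $m$ is bounded. Then $W\ge\Delta/m\ge q/(2m)\ge c$, by the first inequality of Theorem 3, whose proof below does not use the present theorem.

**Step 4: The main case.** Let $\sigma\ge\eta^{-3}$, and set
$$L=(1-\eta)\log(n/m^3),\qquad\theta_0=\min\{\eta^3,\sqrt L/\sigma\},\qquad\lambda=\frac{L\theta_0}{3\pi}.$$
For large $n$ we have $L\ge(1-2\eta)\log n\ge1$, so the parameter conditions of Lemma SA-3 hold. Also $L+2\lambda\le(1+\eta)L\le\log(n/m^3)$.

If a filter violates the bias hypothesis of that lemma, then
$$\|g_a\|_1/m\ge e^{-L/2}m^{-3/2}\ge n^{-1/2}e^\lambda .$$
Otherwise the lemma bounds $\|a\|_2$ from below. Combining the two cases,
$$W\ge\tfrac12\sqrt\eta\;n^{-1/2}e^{(1-7\eta)\lambda}.$$

In case (i), $K\ge\eta^{-6}$ implies $\theta_0=\sqrt L/\sigma$, and so $\lambda\ge(1-2\eta)^{3/2}\Lambda$. In case (ii), $\theta_0\ge c$, and so $\lambda\ge c\log n$. This proves (i) and (ii).

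The two consequences follow because $\Lambda$ is bounded exactly when $(\log n)^3=O(\sigma^2)$, and $\Lambda=o(\log n)$ exactly when $\log n=o(\sigma^2)$. ∎

### SA-3.8 Proof of Theorem 3

As $a$ ranges over filters, $g_a$ ranges over all polynomials $\sum_{j=k}^mc_ju^{j-1}$ with $c_k=k\binom mk$. We use the identity
$$\prod_{j=k+1}^m\frac{j-k}{j+k}=\binom{m+k}{2k}^{-1}.$$

**Step 1: Upper bound on $\Delta$.** By (F3) and the inequality $\|g_a\|_1\le\|g_a\|_2$,
$$\Delta\le\frac{c_k}{\sqrt{2k-1}}\prod_{j=k+1}^m\frac{j-k}{j+k-1}=\frac{kq}{\sqrt{2k-1}}\cdot\frac{m+k}{2k}.$$

**Step 2: Lower bound on $\Delta$.** The function $G$ in (SA-1) extends to the rational function $\sum_jc_j/(\zeta+j)$. The product
$$G(\zeta)\prod_{j=k}^m\frac{\zeta+j}{\zeta-j}$$
is holomorphic on the closed left half-plane and vanishes at infinity. On the imaginary axis its modulus is at most $\|g_a\|_1$. At $\zeta=-k$ its modulus is
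$$\frac{c_k}{2k}\prod_{j=k+1}^m\frac{j-k}{j+k}=\frac q2 .$$
The maximum principle gives $\|g_a\|_1\ge q/2$.

**Step 3: Bounds on the risk.** Theorem 1 gives $R\ge W/32\ge\Delta/(32m)$.

For the upper bound, expand $g_a$ in the shifted Legendre polynomials of degrees $l\le m-1$. These are bounded by one and have squared norm $1/(2l+1)$. The $l$th coefficient is therefore at most $(2l+1)\|g_a\|_1$ in absolute value.

The $l$th polynomial has coefficients $\pm\binom li$, $0\le i\le l$, in the Bernstein basis of degree $l$. Raising the degree replaces coefficients by convex combinations, so its Bernstein coefficients in degree $m-1$ are at most $2^l$ in absolute value.

The numbers $ma_j$ are Bernstein coefficients of $g_a$ in degree $m-1$. It follows that $|a_j|\le2^{m+1}\|g_a\|_1$. For the filter attaining $\Delta$ and $n\ge4^m$, we obtain $R\le V\le(1+2m)\Delta$. ∎

### SA-3.9 Proof of Theorem 4

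**Part (i).** Coverage follows from Lemma SA-1 and Hoeffding's inequality, because $|Z_s|\le\|a\|_1$. The length bound follows from $2\log(2/\alpha)\ge1$.

Let $I$ be any interval with uniform coverage $1-\alpha$. Apply Lemma SA-5 with $\psi=\mathbb 1(\tau_+\in I)$. Then $\mathbb P_-[\tau_+\in I]\ge1/2-\alpha-\varepsilon$, while $\mathbb P_-[\tau_-\in I]\ge1-\alpha$. So $I$ contains both values with $\mathbb P_-$-probability at least $1/2-2\alpha-\varepsilon$. Letting $\varepsilon\to0$ gives the bound $(1-4\alpha)W/8$.

**Part (ii).** The condition on $\sigma_s$ implies $\lambda\le8/(3\pi\sqrt c)$. It also implies that $L\le\eta^6\sigma_s^2$ at all sites once $n$ is large. By Lemma SA-2, uniformly over sites,
$$\|a\|_1=O(1),\qquad\|g_a\|_\infty=O(1/n),\qquad\sum_{j>k_s+\sigma_s^2/2}|a_j|=O(1/m_s).$$
Applying Lemma SA-1 conditionally on $(m_s,k_s)$ gives $\mathbb E[Z_s]-\tau=O(1/n)$.

By exchangeability, the conditional fourth moment of $y_{s[j]}(0)$ is at most $Cm_s$ for every $j$. Use this bound for $j>k_s+\sigma_s^2/2$, and the assumed bounds for the other ranks. Minkowski's inequality then gives $\mathbb E[Z_s^4]=O(1)$.

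For each $n$, the $Z_s$ are i.i.d. with variance at least $c$. Lyapunov's theorem gives asymptotic normality of their standardized mean, and Chebyshev's inequality gives $\widehat\Omega/\mathbb V[Z_s]\to1$ in probability. The bias is negligible relative to $n^{-1/2}$, which completes the proof. ∎
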